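\documentclass[reqno]{amsproc}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\E{{\mathbb E}}
\def\Ec{{\mathcal E}}

\begin{document}

\title{Moment determinants and volumes of decomposable forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the largest possible volume of the region $|F|\le 1$ in $\R^n$, where $F$ is a product of $d$ linear forms and has unit discriminant. For every $n$ we compute the limit of this quantity as $d\to\infty$, find the order of convergence, and show that the zero hyperplanes of nearly extremal real forms become uniformly distributed. The proof rests on a sharp affine isoperimetric inequality for the determinant of the moments of any given even order.
\end{abstract}

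\maketitle

\section{Introduction and statement of results}

The number of integer solutions of a decomposable form inequality $|F(x)|\le h$ is governed by the volume of the region $|F|\le 1$. This goes back to Mahler \cite{Ma} for binary forms, and is due to Thunder \cite{Th} for forms in $n$ variables. Bean \cite{B1} bounded this volume in terms of the discriminant for $n=2$, and Bean and Thunder \cite{BT} did so for all $n$. Their constant is attained in the lowest degree $d=n+1$. For binary forms Bean conjectured that the best constant in degree $d$ comes from $d$ equally spaced lines and tends to $2\pi$, see \cite{B2,BL}. For $n\ge3$ there is no such symmetric candidate, and we know of no upper bound in the literature better than that of \cite{BT}. In this paper we solve the problem asymptotically in $d$, for every $n\ge 2$.

Let $F=L_1\cdots L_d$, where $d\ge n+1$ and the $L_i$ are linear forms on $\R^n$ with complex coefficients. For an $n$-element subset $J\subset\{1,\dots,d\}$ let $[J]$ be the determinant of the forms $L_j$, $j\in J$. We always assume that all $[J]$ are non-zero, and we call $F$ {\em real} if all $L_i$ are real. Put
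$$
\Delta_F=\prod_{|J|=n}|[J]|,\qquad V_F={\rm vol}\,\{x\in\R^n:\ |F(x)|\le1\},\qquad Q(F)=V_F\,\Delta_F^{1/\binom dn}.
$$
The number $Q(F)$ does not change under real linear substitutions or under rescaling of $F$. We denote by $M_{n,d}$ its supremum over all $F$ of degree $d$. In this notation the Bean--Thunder inequality reads $M_{n,d}\le M_{n,n+1}$.

Let $\sigma$ be the uniform probability measure on the unit sphere $\Sp^{n-1}$, let $\omega_n$ be the volume of the unit ball, and let $\psi=\Gamma'/\Gamma$. Put
\begin{equation}\label{const}
\mu_\infty=\frac12\sum_{j=1}^n\Big(\psi\Big(\frac j2\Big)-\psi\Big(\frac12\Big)\Big),\qquad M_n=\omega_n\,e^{\mu_\infty}.
\end{equation}
A real form is called {\em isotropic} if $L_i=\langle u_i,\cdot\,\rangle$ for unit vectors $u_i$ with $\sum_i u_iu_i^t=\frac dn\,{\rm Id}$. By Forster's theorem \cite{Fo}, $d$ vectors any $n$ of which are independent can be brought to this position by a linear map followed by normalization. So every real form is equivalent to an isotropic one.

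Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item For all $d\ge n+1$ we have
$$
M_n\le M_{n,d}\le M_n\left(\binom d{n-1}\frac{M_{n,n+1}}{M_n}\right)^{(n+1)/d}.
$$
In particular, $M_{n,d}\to M_n$ as $d\to\infty$.
\item There is a constant $C=C(n)$ such that
$$
\frac n2\,\frac{\log d}d-\frac Cd\le\log\frac{M_{n,d}}{M_n}\le(n^2-1)\frac{\log d}d+\frac Cd\,.
$$
\item Along any sequence of real isotropic forms with $d\to\infty$ and $Q(F)\to M_n$, the uniform probability measures on the sets $\{\pm u_1,\dots,\pm u_d\}$ converge weakly to $\sigma$.
\end{enumerate}
\end{theorem}

For binary forms (\ref{const}) gives $M_2=2\pi$, in agreement with Bean's prediction. The next values are $M_3=8\pi e/3$ and $M_4=2\pi^2e^{3/2}$. Thus for ternary forms of large degree the Bean--Thunder constant $M_{3,4}\approx 214$ is replaced by $M_3\approx 22.8$, and by nothing smaller. We do not determine the individual numbers $M_{n,d}$, nor the exact coefficient of $\log d/d$ in (ii).

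The upper bound comes from an inequality that is sharp in every degree.

\begin{theorem}\label{star}
Let $K\subset\R^n$ be a star body with positive continuous radial function, and let $B$ be the ball of the same volume centered at $0$. Then for every $k\ge0$
$$
\det\left(\int_Kx^{\alpha+\alpha'}dx\right)_{|\alpha|=|\alpha'|=k}\ \ge\ \det\left(\int_Bx^{\alpha+\alpha'}dx\right)_{|\alpha|=|\alpha'|=k}.
$$
\end{theorem}

For $k=1$ this is Blaschke's classical inequality for the ellipsoid of inertia (cf. \cite{MP}). The proof combines several known devices. We treat one variable at a time, as in Knothe's proof of the Brunn--Minkowski inequality \cite{Kn} and Zaharjuta's work on the transfinite diameter \cite{Za}. On each line we apply Jensen's inequality to the difference quotients of a monotone map, as Calvez and Carrillo \cite{CC} did for the logarithmic Hardy--Littlewood--Sobolev inequality. The discriminant enters through the interpolation basis of Chung and Yao \cite{CY}.

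\bigskip
Section \ref{geom} collects the facts about hyperplane arrangements that we need. Section \ref{var} contains two identities for a family of orthogonal polynomial ensembles and the one-dimensional inequality that they imply. In Section \ref{mom} we prove Theorem \ref{star} in a stronger form, with a remainder term. Section \ref{vol} is devoted to Theorem \ref{main} and two of its corollaries.

\section{Geometry of the hyperplane arrangement}\label{geom}

In polar coordinates $V_F=\omega_nZ_F$, where $Z_F=\int|F|^{-n/d}d\sigma$. We will work with
$$
\mu(F)=\log\frac{Q(F)}{\omega_n}=\log Z_F+\binom dn^{-1}\log\Delta_F .
$$
H\"older's inequality will be used in the following form: for a random function $\varphi$ on the sphere,
\begin{equation}\label{holder}
\log\int e^{\E\varphi}\,d\sigma\le\E\log\int e^{\varphi}\,d\sigma .
\end{equation}
The zero hyperplanes of a real form cross normally on the sphere. Therefore $\prod|L_i|^{-b_i}$ is integrable whenever all $b_i<1$.

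The first two lemmas are close to the arguments of \cite{B1,B2,BT}, and we include the short proofs.

\begin{lemma}\label{real}
$M_{n,d}$ is the supremum of $Q(F)$ over real forms.
\end{lemma}
\begin{proof}
Let $\zeta_1,\dots,\zeta_d$ be independent uniform points of the unit circle, and let $F_\zeta$ be the product of the real linear forms $\zeta_iL_i+\bar\zeta_i\bar L_i$. The mean of $\log|2\cos t|$ is zero, so $\E\log|F_\zeta(x)|=\log|F(x)|$ for real $x$. By (\ref{holder}) we get $\log Z_F\le\E\log Z_{F_\zeta}$.

Up to a factor of modulus one, the determinant $[J]$ of $F_\zeta$ is a polynomial in the $\zeta_j^2$ with constant term $\overline{[J]}$. By subharmonicity $\log\Delta_F\le\E\log\Delta_{F_\zeta}$. Hence $\Delta_{F_\zeta}\ne0$ almost surely, and $\mu(F)\le\E\,\mu(F_\zeta)$.
\end{proof}

From now on all forms are real.

\begin{lemma}\label{simplex}
Let $H$ be a set of $n+1$ indices, and let $\tau_i>0$, $i\in H$, have sum $1$. Then
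$$
\int\prod_{i\in H}|L_i|^{\tau_i-1}d\sigma=C(\tau)\prod_{i\in H}|[H\setminus i]|^{-\tau_i},
$$
where $C(\tau)$ does not depend on the $L_i$ and is bounded when the $\tau_i$ stay away from $0$. In particular, all real forms of degree $n+1$ have $\mu(F)=\mu_1$, where $\mu_1=\log(M_{n,n+1}/\omega_n)<\infty$.
\end{lemma}
\begin{proof}
Both sides are homogeneous of degree $\tau_i-1$ in $L_i$. The integrand is homogeneous of degree $-n$ in $x$, so a substitution $x\mapsto Ax$ multiplies both sides by $|\det A|^{-1}$. These operations act transitively on $(n+1)$-tuples in general position. For a fixed tuple of unit forms and $\tau_i\ge c>0$, the integrand is dominated by the integrable function $\prod|L_i|^{c-1}$.
\end{proof}

Put
\begin{equation}\label{kN}
k=d-n+1,\qquad N=\binom d{n-1},\qquad\text{so that}\quad kN=n\binom dn .
\end{equation}
The space of forms of degree $k$ has dimension $N$. For a family $P$ of $N$ such forms let $\det P$ be the determinant of their coefficients in the monomial basis. For a family $v$ of $N$ vectors let ${\rm Van}(v)$ be the determinant of the values of the monomials at these vectors.

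For each $(n-1)$-element subset $I$ put $P_I=\prod_{j\notin I}L_j$. Define $v_I\in\R^n$ by requiring that, for every linear form $L$, the value $L(v_I)$ is the determinant of $(L_i)_{i\in I}$ and $L$. These are the basis and the nodes of \cite{CY}.

\begin{lemma}\label{cy}
We have $|\det P|=\Delta_F$ and $|{\rm Van}(v)|=\Delta_F^{n-1}$.
\end{lemma}
\begin{proof}
The matrix $P_I(v_{I'})$ is diagonal with entries $\pm\prod_{j\notin I}[I\cup j]$. Therefore
$$\det P\cdot{\rm Van}(v)=\pm\prod_J[J]^n .$$
Both factors on the left are integer polynomials in the coefficients of the $L_i$, and the $[J]$ are distinct irreducible integer polynomials. So $\det P=\pm\prod_J[J]^{e_J}$. The exponents $e_J$ are equal by symmetry. They are equal to $1$ because $\det P$ has total degree $kN=n\binom dn$.
\end{proof}

Let $u_1,\dots,u_n$ be independent with law $\sigma$, and put
$$
\Ec=\E\log|\det(u_1,\dots,u_n)|,\qquad \ell=\int\log|x_1|\,d\sigma .
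$$
Then
\begin{equation}\label{muinf}
\mu_\infty=\Ec-n\ell .
\end{equation}
Indeed, the right hand side is unchanged if uniform unit vectors are replaced by standard Gaussian ones. The absolute value of a Gaussian determinant is a product of independent variables $\chi_1,\dots,\chi_n$, and $\E\log\chi_j=\frac12(\log2+\psi(j/2))$.

We will repeatedly use a consequence of rotation invariance. If $R_i$ is a basis of the forms of a given degree that is orthonormal in $L^2(\sigma)$, then $\sum R_i^2$ is constant on the sphere, and the constant is the number of the $R_i$.

\begin{lemma}\label{gram}
The Gram determinant $G(1)$ of the monomials of degree $k$ in $L^2(\sigma)$ satisfies
$$\log\big(N^NG(1)\big)\ge-2\binom dn\mu_\infty .$$
\end{lemma}
\begin{proof}
For unit vectors $x_1,\dots,x_N$ and an orthonormal basis $R_i$, Hadamard's inequality gives
$${\rm Van}(x)^2/G(1)=\det(R_i(x_j))^2\le N^N.$$
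Take $x_I=v_I/|v_I|$, where the $L_i$ are independent uniform unit forms. We have $\E\log|v_I|=\Ec-\ell$. By Lemma \ref{cy}, (\ref{kN}) and (\ref{muinf}),
$$
\E\log|{\rm Van}(x)|=(n-1)\binom dn\Ec-kN(\Ec-\ell)=-\binom dn\mu_\infty ,
$$
and the lemma follows.
\end{proof}

\section{Variational formulas}\label{var}

In this section $m\ge1$ and $k\ge0$ are arbitrary integers; later we take $m=n-1$. Put
$$
N=\binom{k+m}m,\qquad p=1+\frac{2k}{m+1},\qquad N_a=\binom{k-a+m-1}{m-1}\quad(0\le a\le k),
$$
and $N_{k+1}=0$. The numbers $c_j=N_{j-1}-N_j$, $j=1,\dots,k+1$, are non-negative, and
\begin{equation}\label{cj}
\sum_jc_j=N_0=\frac{mN}{k+m}\,,\qquad\sum_jj\,c_j=\sum_aN_a=N .
\end{equation}
We parametrize $\Sp^m$ by
\begin{equation}\label{coord}
x=\frac{(\theta,s)}{\sqrt{1+s^2}}\,,\qquad\theta\in\Sp^{m-1},\quad s\in\R .
\end{equation}
Then $d\sigma=d\sigma'(\theta)\,g_0(s)\,ds$, where $\sigma'$ is the uniform probability measure on $\Sp^{m-1}$ and $g_0$ is the probability density proportional to $(1+s^2)^{-(m+1)/2}$. Put
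$$w_0(s)=(1+s^2)^{-k}g_0(s)={\rm const}\cdot g_0(s)^p .$$

For a positive weight $w$ on $\R$ with finite moments up to order $2k$, and for $a\le k$, let $h_a(w)$ be the minimum of $\int\pi^2w\,ds$ over monic polynomials $\pi$ of degree $a$. For $w=w_0$ we denote the minimizer by $\pi_a$. We recall the standard facts about orthogonal polynomial ensembles, see \cite{De}. First, for $j\le k+1$,
\begin{equation}\label{heine}
D_j(w):=h_0(w)\cdots h_{j-1}(w)=\frac1{j!}\int_{\R^j}\prod_{b\ne c}|s_b-s_c|\,\prod_bw(s_b)\,ds_b .
\end{equation}
Second, let $\E_j$ be the expectation for the probability density on $\R^j$ proportional to the integrand in (\ref{heine}) with $w=w_0$. Its one-point and two-point correlation functions are
$$
\rho_j(s)=w_0(s)\sum_{a<j}\frac{\pi_a(s)^2}{h_a(w_0)}\qquad\text{and}\qquad\rho_j(s)\rho_j(t)-K_j(s,t)^2,
$$
where $K_j$ is the kernel of an orthogonal projection of rank $j$. In particular, $\iint K_j^2=j$.

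\begin{lemma}\label{add}
We have $\sum_jc_j\rho_j=Ng_0$.
\end{lemma}
\begin{proof}
Write points of $\R^{m+1}$ as $(y,z)\in\R^m\times\R$. Since $w_0$ is even, $\pi_a$ has the parity of $a$, and $\Pi_a=|y|^a\pi_a(z/|y|)$ is a form of degree $a$. Let $R_{a,i}(y)$, $i=1,\dots,N_a$, be a basis of the forms of degree $k-a$ that is orthonormal in $L^2(\sigma')$. At the point (\ref{coord}) the form $R_{a,i}\Pi_a$ takes the value
$$R_{a,i}(\theta)\,\pi_a(s)\,(1+s^2)^{-k/2}.$$
Hence these $N$ forms of degree $k$ are orthogonal in $L^2(\sigma)$, with squared norms $h_a(w_0)$. Summing their normalized squares we get
$$(1+s^2)^{-k}\sum_aN_a\frac{\pi_a(s)^2}{h_a(w_0)}=N .$$
It remains to multiply by $g_0$ and to note that $\sum_{j>a}c_j=N_a$.
\end{proof}

\begin{lemma}\label{ward}
For every bounded continuous function $\varphi$ on $\R$,
\begin{equation}\label{seg}
\sum_jc_j\,\E_j\sum_{b\ne c}\frac1{s_c-s_b}\int_{s_b}^{s_c}\varphi\,ds=N(p-1)\int\varphi\,g_0\,ds .
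\end{equation}
\end{lemma}
\begin{proof}
The left hand side equals $\int\varphi\,d\lambda$ for a finite positive measure $\lambda$. Let $\xi$ be a smooth function with compact support. Integration by parts against the vector field $\sum_b\xi(s_b)\,\partial/\partial s_b$ gives
$$
\E_j\sum_{b\ne c}\frac{\xi(s_c)-\xi(s_b)}{s_c-s_b}+\int\Big(\xi'+\xi\,\frac{w_0'}{w_0}\Big)\rho_j\,ds=0 .
$$
Multiply by $c_j$ and sum over $j$. By Lemma \ref{add} and the relation $w_0'/w_0=p\,g_0'/g_0$ we get
$$
\int\xi'\,d\lambda=-N\int(\xi'g_0+p\,\xi g_0')\,ds=N(p-1)\int\xi'g_0\,ds .
$$
Thus $\lambda-N(p-1)g_0\,ds$ is a multiple of the Lebesgue measure. Being finite, it is zero.
\end{proof}

Let $g$ be a probability density on $\R$ that is positive almost everywhere, and let $T$ be the increasing homeomorphism of $\R$ that carries $g_0\,ds$ to $g\,ds$. For $s\ne t$ put
$$
\Lambda(s,t)=\log\frac{A+B}{2\sqrt{AB}}\ge0,\qquad A=\Big|T\Big(\frac{s+t}2\Big)-T(s)\Big|,\quad B=\Big|T(t)-T\Big(\frac{s+t}2\Big)\Big|,
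$$
and define
$$
\epsilon(g)=\iint\min(1,\Lambda(s,t))\,g_0(s)g_0(t)\,ds\,dt .
$$
Since $T$ is continuous, $\epsilon(g)=0$ if and only if $T$ is affine. Below $t_+=\max(t,0)$.

\begin{lemma}\label{line}
Let $v$ and $g/g_0$ be continuous functions bounded above and below by positive constants, with $\int g\,ds=1$. Then
$$
\frac1N\sum_{a=0}^kN_a\log\frac{h_a(vw_0)}{h_a(w_0)}\ \ge\ \int g\log v\,ds-p\int g\log\frac g{g_0}\,ds+\Big(\frac km\,\epsilon(g)-1\Big)_+ .
$$
\end{lemma}
\begin{proof}
The tails of $g$ and $g_0$ are comparable and decay like a power, so $1+|T(s)|$ is comparable to $1+|s|$. Therefore $T'=g_0/(g\circ T)$ and $(w_0\circ T)/w_0$ are bounded above and below by positive constants. This makes all the expectations below finite.

Substitute $s_b\mapsto T(s_b)$ in (\ref{heine}) and apply Jensen's inequality:
\begin{equation}\label{jen}
\log\frac{D_j(vw_0)}{D_j(w_0)}\ge\E_j\sum_{b\ne c}\log\frac{T(s_c)-T(s_b)}{s_c-s_b}+\int\rho_j\log\frac{T'\cdot(vw_0)\circ T}{w_0}\,ds .
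\end{equation}
Jensen's inequality on each half of the interval between $s$ and $t$ gives
$$
\log\frac{T(t)-T(s)}{t-s}\ge\Lambda(s,t)+\frac1{t-s}\int_s^t\log T' .
$$
Insert this into (\ref{jen}), multiply by $c_j$ and sum over $j$. By Lemmas \ref{add} and \ref{ward},
\begin{equation}\label{sum}
\sum_aN_a\log\frac{h_a(vw_0)}{h_a(w_0)}\ge N\int g_0\Big(p\log T'+\log\frac{(vw_0)\circ T}{w_0}\Big)ds+\Sigma,
\end{equation}
where $\Sigma=\sum_jc_j\,\E_j\sum_{b\ne c}\Lambda(s_b,s_c)\ge0$. We have $T'=g_0/(g\circ T)$ and $w_0={\rm const}\cdot g_0^p$. Hence the expression in brackets is $\big(\log v-p\log(g/g_0)\big)\circ T$, which yields the first two terms of the assertion.

To estimate $\Sigma$, note that $\rho_j(s)$ is non-decreasing in $j$ for each $s$. Chebyshev's sum inequality, Lemma \ref{add} and (\ref{cj}) give
$$
\sum_jc_j\rho_j(s)\rho_j(t)\ge\frac{N^2}{N_0}\,g_0(s)g_0(t)\ge\frac{kN}m\,g_0(s)g_0(t).
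$$
Replace $\Lambda$ by $\min(1,\Lambda)$ in $\Sigma$ and use the two-point function. Since $\sum_jc_j\iint K_j^2=N$, we obtain $\Sigma\ge N\big(\frac km\epsilon(g)-1\big)$.
\end{proof}

\section{Moment determinants}\label{mom}

\subsection{Definition of $G$ and $\delta$.}
For a positive continuous function $w$ on $\Sp^m$ put
$$
G(w)=G_{m,k}(w)=\det\left(\int x^{\alpha+\alpha'}w\,d\sigma\right)_{|\alpha|=|\alpha'|=k}.
$$
Let $m\ge1$, and let $f$ be a probability density with respect to $\sigma$ that is positive almost everywhere. In the coordinates (\ref{coord}) its marginal and conditional densities are
$$
\bar f(\theta)=\int f(\theta,s)g_0(s)\,ds,\qquad g_\theta(s)=\frac{f(\theta,s)g_0(s)}{\bar f(\theta)}\,.
$$
We define $\delta(f)=\int\epsilon(g_\theta)\,\bar f(\theta)\,d\sigma'$.

\begin{lemma}\label{cont}
The functional $\delta$ is continuous in the $L^1(\sigma)$ norm on the set of such densities.
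\end{lemma}
\begin{proof}
Let $f_i\to f$. The marginals converge in $L^1(\sigma')$. Every subsequence has a further subsequence along which, for almost all $\theta$, the conditional densities converge in $L^1(\R)$. The limiting distribution function is continuous and strictly increasing, so the corresponding maps $T$ converge pointwise. Now apply dominated convergence.
\end{proof}

\subsection{The isoperimetric inequality.}

\begin{theorem}\label{ent}
Let $m\ge1$, and let $w$ and $f$ be positive continuous functions on $\Sp^m$ with $\int f\,d\sigma=1$. Then
\begin{equation}\label{entineq}
\frac1N\log\frac{G(w)}{G(1)}\ge\int f\log w\,d\sigma-p\int f\log f\,d\sigma+\Big(\frac km\,\delta(f)-1\Big)_+ .
\end{equation}
\end{theorem}
\begin{proof}
We use induction on $m$, for all $k$ at once. The induction hypothesis is needed only without the last term. In that form (\ref{entineq}) also holds for $m=0$. In that case $N=1$ and $G(w)=\int w\,d\sigma$, and the claim follows from Jensen's inequality because $p\ge1$ and $\int f\log f\,d\sigma\ge0$.

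Let $m\ge1$ and put $w_\theta(s)=w(\theta,s)w_0(s)$. Filter the forms of degree $k$ in $(y,z)\in\R^m\times\R$ by their degree in $z$. If $P=z^aR(y)+(\text{terms of lower degree in }z)$, then
$$
\int P^2w\,d\sigma=\iint P(\theta,s)^2w_\theta(s)\,ds\,d\sigma'\ge\int R(\theta)^2\,h_a(w_\theta)\,d\sigma' .
$$
A Gram determinant is the product of the Gram determinants of the quotient norms on the graded pieces. Hence
$$
G_{m,k}(w)\ge\prod_{a=0}^kG_{m-1,k-a}\big(\theta\mapsto h_a(w_\theta)\big).
$$
For $w=1$ this is an equality, because the forms $P=R\,\Pi_a$ from the proof of Lemma \ref{add} attain the preceding bound.

The functions $r_a(\theta)=h_a(w_\theta)/h_a(w_0)$ and $\bar f$ are positive and continuous. The induction hypothesis, applied to $r_a$ and $\bar f$, gives
$$
\log\frac{G(w)}{G(1)}\ge\sum_aN_a\int\bar f\log r_a\,d\sigma'-\sum_aN_a\Big(1+\frac{2(k-a)}m\Big)\int\bar f\log\bar f\,d\sigma' .
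$$
The average degree in $y$ of a monomial of degree $k$ is $km/(m+1)$, so the coefficient of the last integral is $-Np$. To the first sum we apply Lemma \ref{line} for each $\theta$, with $v=w(\theta,\cdot)$ and $g=g_\theta$. Now (\ref{entineq}) follows from the convexity of $t\mapsto t_+$ and the identity
$$
\int f\log f\,d\sigma=\int\bar f\log\bar f\,d\sigma'+\int\bar f\Big(\int g_\theta\log\frac{g_\theta}{g_0}\,ds\Big)d\sigma' .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Let $m=n-1$ and let $r$ be the radial function of $K$. By homogeneity we may assume that $B$ is the unit ball, that is, $\int r^nd\sigma=1$. The ratio of the two determinants is $G(w)/G(1)$ with $w=r^{2k+n}$. Take $f=r^n$. Then $w=f^p$, and the right hand side of (\ref{entineq}) is non-negative.
\end{proof}

\subsection{Bases of forms.}
We will apply Theorem \ref{ent} in the following way.

\begin{corollary}\label{basis}
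Let $P_1,\dots,P_N$ be a basis of the real forms of degree $k$ on $\R^{m+1}$. Let $f:\Sp^m\to(0,\infty]$ be a continuous probability density with $\int f\log f\,d\sigma<\infty$. Then
\begin{multline*}
\frac1N\log\big(N^NG(1)(\det P)^2\big)+\Big(\frac km\,\delta(f)-1\Big)_+\\
\le\int f\log\sum_iP_i^2\,d\sigma+\frac{2k}{m+1}\int f\log f\,d\sigma .
\end{multline*}
\end{corollary}
\begin{proof}
The $P_i$ have no common zero on the sphere. If $f$ is finite, put $w=f/\sum P_i^2$. The Gram matrix of the $P_i$ in $L^2(w\,d\sigma)$ has trace $1$, so $G(w)(\det P)^2\le N^{-N}$. Combine this with (\ref{entineq}). In general, apply the finite case to the normalized truncations $\min(f,t)$ and let $t\to\infty$, using dominated convergence and Lemma \ref{cont}.
\end{proof}

\section{The volume and the discriminant}\label{vol}

We return to the notation (\ref{kN}) and take $m=n-1$. The letter $C$ stands for constants that depend only on $n$.

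\subsection{Lower bounds for $M_{n,d}$}

\begin{lemma}\label{lower}
We have $M_{n,d}\ge M_n$ and $\log(M_{n,d}/M_n)\ge\frac n2\frac{\log d}d-\frac Cd$.
\end{lemma}
\begin{proof}
Let $L_i=\langle u_i,\cdot\,\rangle$ with unit vectors $u_i$. Jensen's inequality gives $\log Z_F\ge-n\ell$. If the $u_i$ are independent and uniform, then $\E\,\mu(F)\ge\Ec-n\ell=\mu_\infty$. This proves the first claim.

For the second claim, divide the sphere into $d$ sets $A_i$ of measure $1/d$ and diameter at most $Cd^{-1/(n-1)}$, which is possible by \cite{Le}. Choose $u_i\in A_i$ uniformly and independently.

The number $\Ec$ is the average, over all $(i_1,\dots,i_n)\in\{1,\dots,d\}^n$, of the mean value of $\log|\det|$ on $A_{i_1}\times\dots\times A_{i_n}$. The average over the tuples with distinct entries is $\Ec_*=\binom dn^{-1}\E\log\Delta_F$. The remaining tuples form a fraction $\varrho=\binom n2d^{-1}+O(d^{-2})$ of all tuples, and for them $|\det|\le Cd^{-1/(n-1)}$. Therefore
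$$
\Ec\le(1-\varrho)\,\Ec_*+\varrho\Big(C-\frac{\log d}{n-1}\Big).
$$
This gives $\Ec_*\ge\Ec+\frac n2\frac{\log d}d-\frac Cd$, and it remains to use $\E\,\mu(F)\ge\Ec_*-n\ell$.
\end{proof}

\subsection{The upper bound for $\mu(F)$}
With a real form $F$ we associate the probability density $f_F=|F|^{-n/d}/Z_F$. It belongs to $L^r(\sigma)$ for all $r<d/n$, so Corollary \ref{basis} applies to it.

\begin{lemma}\label{upper}
For every real form of degree $d\ge n+2$,
\begin{equation}\label{key}
\mu(F)-\mu_\infty+\frac n2\Big(\frac{\delta(f_F)}{n-1}-\frac1k\Big)_+\le\frac{n+1}{d-n-1}\big(\log N+\mu_1-\mu(F)\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $f=f_F$ and put $Y_I=|P_I|\,|F|^{-k/d}$. Apply Corollary \ref{basis} to the forms $b_IP_I$, with positive numbers $b_I$ to be chosen later. We have
$$\frac{2k}n\log f=-\frac{2k}d\log|F|-\frac{2k}n\log Z_F.$$
Together with Lemmas \ref{cy} and \ref{gram} and (\ref{kN}), this gives
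\begin{multline}\label{step}
\frac{2k}n\big(\mu(F)-\mu_\infty\big)+\Big(\frac{k\,\delta(f)}{n-1}-1\Big)_+\\
\le\int f\log\sum_Ib_I^2Y_I^2\,d\sigma-\frac2N\sum_I\log b_I .
\end{multline}
Choose
$$
\varkappa=\frac{n(k-2)}{(n+1)k}\in(0,1),\qquad b_I^{-\varkappa}=\int Y_I^\varkappa f\,d\sigma .
$$

In the function $Z_FY_I^\varkappa f$ the factor $|L_i|$ has exponent $-\frac n{n+1}$ for $i\in I$, and exponent $-\frac n{n+1}\cdot\frac2k$ for $i\notin I$. So this function is the geometric mean of $\prod_{i\in H}|L_i|^{-n/(n+1)}$ over the $\binom k2$ sets $H\supset I$ with $n+1$ elements. By (\ref{holder}) and Lemma \ref{simplex}, the number $\log(Z_Fb_I^{-\varkappa})$ is finite and is at most the average over these $H$ of
$$
\mu_1-\frac1{n+1}\sum_{i\in H}\log|[H\setminus i]| .
$$
When we also average over $I$, all $n$-element sets receive the same weight. Hence
$$
-\frac\varkappa N\sum_I\log b_I\le\mu_1-\mu(F).
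$$

Next, $\sum b_I^2Y_I^2\le(\sum b_I^\varkappa Y_I^\varkappa)^{2/\varkappa}$. By Jensen's inequality the integral in (\ref{step}) is therefore at most $\frac2\varkappa\log N$. So the right hand side of (\ref{step}) is at most $\frac2\varkappa(\log N+\mu_1-\mu(F))$. Multiplying by $n/2k$ and using $k-2=d-n-1$, we get (\ref{key}).
\end{proof}

\subsection{Isotropic forms}
To pass to the limit in the remainder term of (\ref{key}) we need a compactness statement.

\begin{lemma}\label{compact}
Let $F$ be a real isotropic form of degree $d\ge4n$ with $\mu(F)\ge0$. Then $\int|F|^{-2n/d}d\sigma\le C$.
\end{lemma}
\begin{proof}
All $|[J]|$ are at most $1$. We first bound the non-negative number $E_F=-\binom dn^{-1}\log\Delta_F$.

Put $\gamma_J=(n/d)^n[J]^2$. By the Cauchy--Binet formula,
$$
\sum_J\gamma_J=1,\qquad\sum_{J\ni i}\gamma_J=1-\det\Big({\rm Id}-\frac nd\,u_iu_i^t\Big)=\frac nd\,.
$$
The weights $\beta_J=\frac12\big(\gamma_J+\binom dn^{-1}\big)$ satisfy the same two identities, and $\frac12\le\binom dn\beta_J\le C$. For $|H|=n+1$ and $i\in H$ put
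$$
\beta_H=\frac1{d-n}\sum_{j\in H}\beta_{H\setminus j}\,,\qquad\tau_{H,i}=\frac{\beta_{H\setminus i}}{(d-n)\beta_H}\ge\frac1C\,.
$$
Then $\sum_H\beta_H=1$ and $\sum_{i\in H}\tau_{H,i}=1$. Moreover,
$$\sum_{H\ni i}\beta_H(1-\tau_{H,i})=\sum_{J\ni i}\beta_J=\frac nd\,,$$
so that $|F|^{-n/d}=\prod_H\big(\prod_{i\in H}|L_i|^{\tau_{H,i}-1}\big)^{\beta_H}$. By (\ref{holder}) and Lemma \ref{simplex},
$$
\log Z_F\le C-\sum_J\beta_J\log|[J]|\le C+\frac12E_F ,
$$
where the last step uses the boundedness of $t^2\log t$ on $(0,1]$. Since $0\le\mu(F)=\log Z_F-E_F$, we conclude that $E_F\le C$.

Now let $U$ be a set of $4n$ indices, and put $\eta_U=\prod_{J\subset U}|[J]|$. By Cramer's rule $\max_{j\in J}|L_j(x)|\ge|[J]|/n$ for every unit vector $x$. So among the numbers $|L_j(x)|$, $j\in U$, all but the $n$ smallest are at least $\eta_U/n$. Hence on the sphere
$$
\prod_{j\in U}|L_j|^{-1/2}\le\Big(\frac n{\eta_U}\Big)^{3n/2}\sum_{J\subset U}\ \prod_{j\in J}|L_j|^{-1/2}.
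$$
Taking the $L_j$, $j\in J$, as coordinates, we see that the integral of the last product over the unit ball is at most $4^n/|[J]|$. By homogeneity its integral over the sphere is at most $C/\eta_U$. Thus
$$\log\int\prod_{j\in U}|L_j|^{-1/2}d\sigma\le C-C\log\eta_U .$$
The function $|F|^{-2n/d}$ is the geometric mean of these products over all $U$. By (\ref{holder}) we get $\log\int|F|^{-2n/d}d\sigma\le C+CE_F$, which is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main} and two corollaries}
The lower bounds in (i) and (ii) are Lemma \ref{lower}. The upper bound in (i) is trivial for $d=n+1$. For $d\ge n+2$ and real $F$, drop the remainder term in (\ref{key}) to get
$$
d\,\mu(F)\le(d-n-1)\mu_\infty+(n+1)(\log N+\mu_1).
$$
By Lemma \ref{real} this is the upper bound in (i). It implies the upper bound in (ii), since $N\le d^{\,n-1}$.

To prove (iii), it suffices to show that every weak limit point $\nu$ of the measures in question equals $\sigma$. Such a measure is even and satisfies $\int uu^t\,d\nu=\frac1n{\rm Id}$. Pass to a subsequence converging to $\nu$, and put
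$$\phi_\nu(x)=\int\log|\langle u,x\rangle|\,d\nu(u),\qquad x\in\R^n .$$
The map $u\mapsto\log|\langle u,\cdot\,\rangle|$ is continuous from the sphere to $L^1(\sigma)$. Therefore $\frac1d\log|F|\to\phi_\nu$ in $L^1(\sigma)$. Since $\mu(F)\to\mu_\infty>0$, Lemma \ref{compact} shows that the functions $|F|^{-n/d}$ are eventually bounded in $L^2(\sigma)$. Hence they converge to $e^{-n\phi_\nu}$ in $L^1(\sigma)$, and $f_F$ converges to a positive density $f={\rm const}\cdot e^{-n\phi_\nu}$.

By (\ref{key}) we have $\delta(f_F)\to0$, so $\delta(f)=0$ by Lemma \ref{cont}. This holds in every orthonormal coordinate system on $\R^n$.

The function $q=e^{2\phi_\nu}$ is homogeneous of degree $2$, and $0\le q(x)\le|x|^2$. The conditional density $g_\theta(s)$ of $f$ is proportional to the value of $q^{-n/2}$ at the point $(\theta,s)\in\R^n$. As $\delta(f)=0$, this density is an affine image of $g_0$ for almost all $\theta$. So on almost every line parallel to the last axis, $q$ agrees almost everywhere with a quadratic polynomial.

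The direction of the last axis is arbitrary, so all third derivatives of the distribution $q$ vanish. Thus $q$ is a non-negative quadratic form. It is positive definite, because $q^{-n/2}$ is integrable on the sphere. Write $q(x)=|Ax|^2$ with $A$ symmetric and positive definite.

Let $\nu_A$ be the image of $\sigma$ under $u\mapsto Au/|Au|$. Then $\phi_{\nu_A}=\log|Ax|+{\rm const}$, so $\phi_\nu-\phi_{\nu_A}$ is constant. Away from the origin, the Fourier transform of $\log|\langle u,\cdot\,\rangle|$ is a fixed non-zero multiple of the measure $dt/|t|$ on the line $\{tu\}$. Hence the class of $\phi_\nu$ modulo constants determines the even measure $\nu$, and $\nu=\nu_A$.

Finally, let $a$ be a unit eigenvector of $A$ with the largest eigenvalue. Then
$$\langle Au,a\rangle^2/|Au|^2\ge\langle u,a\rangle^2,$$
and the inequality is strict for almost all $u$ unless $A$ is scalar. Both sides have integral $1/n$ with respect to $\sigma$. So $A$ is scalar and $\nu=\sigma$. This completes the proof of Theorem \ref{main}. \qed

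\medskip
If $F$ has integer coefficients, then $\prod_J[J]^2$ is Galois invariant, and it is an algebraic integer by Gauss's lemma. So $\Delta_F\ge1$, and we obtain

\begin{corollary}
Every decomposable form of degree $d>n$ in $n$ variables with integer coefficients and non-zero discriminant satisfies
$$V_F\le M_n\Big(1+C\,\frac{\log d}d\Big).$$
\end{corollary}

Theorem \ref{main} also has a continuous version.

\begin{corollary}
Let $\nu$ be a probability measure on $\Sp^{n-1}$ for which $\log|\det|$ is $\nu^{\otimes n}$-integrable. Then
$$
\log\int e^{-n\phi_\nu}d\sigma+\int\log|\det(u_1,\dots,u_n)|\,d\nu^{\otimes n}\le\mu_\infty ,
$$
with equality for $\nu=\sigma$.
\end{corollary}
\begin{proof}
Sample the $d$ factors of $F$ independently from $\nu$. Then $\Delta_F\ne0$ almost surely. By (\ref{holder}) the left hand side is at most $\E\,\mu(F)\le\log(M_{n,d}/\omega_n)$. Now let $d\to\infty$. Equality for $\sigma$ is (\ref{muinf}).
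\end{proof}

For $n=2$ this is the Lebedev--Milin inequality on the circle, restricted to logarithmic potentials of probability measures. For $n\ge3$ it is a counterpart of that inequality on real projective space.

\end{document}
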